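# All the symmetries of $\mathfrak{gl}_N$-foams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all derivations and all automorphisms of the category of $\mathfrak{gl}_N$-foams that respect its planar structure, for every $N$, every commutative ground ring and every potential. In the equivariant case, the derivations modulo inner ones form a free module of rank $2N+\binom N3$ over the ring of symmetric polynomials. The Witt operators span a summand of rank $N$. The remaining classes come from rotation numbers and, for $N\ge3$, from $3$-cocycles acting at singular vertices. We also list all graded Witt actions in characteristic zero.

## 1. Introduction

Link homologies carry differential operators. Khovanov and Rozansky [KR] found an action of the half $\mathfrak W_{-1}^\infty$ of the Witt algebra on triply graded homology, and operators of this kind supply the $p$-differentials used in categorification at roots of unity [KQ, EQ1]. Qi, Robert, Sussan and Wagner showed that the action is already present on foams. When $2$ is invertible, they construct a family of actions of $\mathfrak W_{-1}^\infty$ on the state spaces of $\mathfrak{gl}_N$-webs, compatible with the foam evaluation of [RW]; see [QRSW1, Theorems 4.4 and 4.11]. These actions, or their restrictions to $\mathfrak{sl}_2$, have since been carried over to link homology [QRSW2, GR1], to colored link homology [GR2] and to skein lasagna modules [QRSWW].

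These works construct some symmetries of foams. Here we find all of them.

Let $S$ be a commutative algebra over a commutative ring $\Bbbk$, let $f\in S[x]$ be monic of degree $N$, and put $A=S[x]/(f)$. These data define a category $\mathsf{Foam}_{S,f}$ of webs and foams in discs. Its derivations and automorphisms are required to fix webs and isotopies and to commute with planar gluing (Definition 4.1). The inner ones, given by decorations at the vertices of webs, are called *twists*. Write $\operatorname{Der}_\Bbbk(S\subset A)$ and $\operatorname{Aut}(S\subset A)$ for the derivations and the automorphisms of $A$ that preserve $S$.

**Theorem A.** *There is an isomorphism of Lie algebras*
$$\operatorname{Der}_\Bbbk(\mathsf{Foam}_{S,f})/\text{twists}\;\cong\;\operatorname{Der}_\Bbbk(S\subset A)\ltimes\big(A\oplus\Lambda^3_SA\big).$$

The first factor lifts to an action by explicit integral formulas. Thus the Witt algebra acts on all foams without inverting $2$. The summand $A$ records rotation numbers. The summand $\Lambda^3_SA$ consists of symmetries which, to our knowledge, are new. They act only at singular vertices, where the operators of [QRSW1] vanish. The simplest one has degree $6$: it multiplies a singular vertex with thin colors $I,J,K$ by the product of power sums $\pm p_2(I)p_1(J)p_0(K)$.

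Theorem A is the infinitesimal form of the following result.

**Theorem B.** *There is an isomorphism of groups*
$$\operatorname{Aut}(\mathsf{Foam}_{S,f})/\text{twists}\;\cong\;\operatorname{Aut}(S\subset A)\ltimes\big(A^\times\times H^3_\times\big),$$
*where $H^3_\times$ is the third cohomology of the complex of units defined in Section 3.1.*

We compute $H^3_\times$ in closed form when certain Picard groups vanish, for instance over every local ring (Proposition 3.3). Theorems 4.4 and 4.5 refine Theorems B and A by giving a unique normal form for every symmetry. All our results concern foams and state spaces. We make no claim that the new symmetries give invariants of links.

### 1.1. Outline

- Section 2 recalls foams and their evaluation, and proves three counting identities.
- Section 3 computes the cohomology of a complex of flag algebras.
- Section 4 constructs four families of symmetries and proves that there are no others. It then classifies Witt actions and ends with a comparison with the literature.

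## Conventions

Rings are commutative and unital. We fix $N\ge1$ and call the elements of $\mathbb P=\{1,\dots,N\}$ *pigments*. Put $R_N=\mathbb Z[X_1,\dots,X_N]^{\mathfrak S_N}$ and $\Bbbk_N=\Bbbk\otimes R_N$, with $\deg X_i=2$. For $I\subset\mathbb P$, put $p_n(I)=\sum_{i\in I}X_i^n$. Complete symmetric polynomials are denoted by $h_n$, with $h_{-1}=0$. The Lie algebra $\mathfrak W_{-1}^\infty$ has basis $(L_n)_{n\ge-1}$ and bracket $[L_n,L_m]=(n-m)L_{n+m}$. It acts on polynomials by $L_n=-\sum_iX_i^{n+1}\partial/\partial X_i$.

A *base* is a pair $(S,f)$ as above. It makes $S$ an $R_N$-algebra, through $\prod_i(x-X_i)\mapsto f$. The *equivariant* base is $(\Bbbk_N,\prod_i(x-X_i))$.

For a sequence $\mathbf a=(a_1,\dots,a_k)$ of positive integers with sum $|\mathbf a|\le N$, the *flag algebra* is
$$A_{\mathbf a}=S\otimes_{R_N}\mathbb Z[X_1,\dots,X_N]^{\mathfrak S_{a_1}\times\dots\times\mathfrak S_{a_k}\times\mathfrak S_{N-|\mathbf a|}}.$$
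It is generated over $S$ by the symmetric polynomials in each of the first $k$ blocks of variables. In particular $A_1=A$, with $x=X_1$. Put $B=S\otimes_{R_N}\mathbb Z[X_1,\dots,X_N]$.

A *flag* of type $\mathbf a$ is a tuple $(I_1,\dots,I_k)$ of disjoint subsets of $\mathbb P$ with $\#I_r=a_r$. Its *blocks* are the $I_r$ and the complement of their union. For $g\in A_{\mathbf a}$, we write $g(I_1,\dots,I_k)\in B$ for the value of $g$ on these blocks.

We use three classical facts [Dem, Mac].

**(F1)** $A_{\mathbf a}$ is free over $S$, of rank the number of flags of type $\mathbf a$, and $B$ is free of finite rank over $A_{\mathbf a}$. We regard the flag algebras as subrings of $B$. An element of $A_{\mathbf a}$ that is invertible in $B$ is invertible in $A_{\mathbf a}$.

**(F2)** Over $R_N$, put $\operatorname{tr}(g)=\sum_\pi\pi\big(g/\prod(X_i-X_j)\big)$. Here the product is over the pairs $i<j$ in different blocks of the standard flag, and $\pi$ runs over the cosets in $\mathfrak S_N$ of the stabilizer of this flag. After base change this gives a map $\operatorname{tr}\colon A_{\mathbf a}\to S$, and the pairing $\operatorname{tr}(gg')$ is perfect.

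**(F3)** Let $|\mathbf a|=m$, and let $\Sigma\subset\{1,\dots,m-1\}$ be the set of proper partial sums of $\mathbf a$. The Schubert polynomials of the permutations in $\mathfrak S_m$ with descent set contained in $\Sigma$ form a basis of $A_{\mathbf a}$ over $A_m$.

## 2. Topological preliminaries

### 2.1. Webs and foams

We use the webs and foams of [QRSW1, §2.1], but allow boundary, as in [ETW]. A web lies in an oriented disc $D$ and may have endpoints on $\partial D$. A foam between two webs with the same endpoints lies in $D\times[0,1]$ and is vertical along $\partial D\times[0,1]$. Thicknesses lie in $\{1,\dots,N\}$. A facet of thickness $a$ may be decorated by an element of $A_a$. Parallel edges are listed from left to right, looking along their orientation.

Every foam is isotopic to one in *good position* [QRSW1, §2.1; QW]. This means a composition of traces of isotopies, decorated identities, and the following *elementary foams* extended by identities.

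- **Cups, caps and saddles**, of type $(a)$. Put $\kappa(e)=1$ for cups and caps, and $\kappa(e)=-1$ for saddles. Put $\rho(e)=1$ for the birth of a counterclockwise circle, the death of a clockwise circle, and a saddle whose band lies to the left of both arcs. Put $\rho(e)=-1$ in the three other cases. Applied to a system of oriented circles, $e$ changes the total rotation number by $\rho(e)$.
- **Digon-cups, digon-caps, zips and unzips**, of type $(a,b)$. Digon-cups and zips create one merge vertex and one split vertex. Digon-caps and unzips remove such a pair.
- **Associativity foams**, of type $(a,b,c)$. Put $\operatorname{sg}(e)=1$ if $e$ turns the merge tree $((ab)c)$ into $(a(bc))$, or the split tree $(a(bc))$ into $((ab)c)$. Put $\operatorname{sg}(e)=-1$ for the reverse moves.

A *coloring* $c$ assigns to each facet of thickness $a$ a set of $a$ pigments, so that along each binding the thick color is the union of the thin ones. Colorings of an elementary foam $e$ of type $\mathbf a$ are the flags of type $\mathbf a$. We denote them by $I_e$, $(I_e,J_e)$ or $(I_e,J_e,K_e)$.

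### 2.2. Evaluation and the foam category

Let $F$ be a closed foam with a coloring $c$. Let $F_{ij}(c)$ be the closed surface formed by the facets whose color contains exactly one of $i,j$. The evaluation of [RW] is
$$\langle F\rangle=\sum_c\langle F,c\rangle\in R_N,\qquad\langle F,c\rangle=\pm\frac{P(F,c)}{\prod_{i<j}(X_i-X_j)^{\chi(F_{ij}(c))/2}}.\tag{1}$$
Here $P(F,c)$ is the product of the decorations, evaluated on the colors of their facets. The sign does not depend on the decorations, and $\langle F,\pi c\rangle=\pi\langle F,c\rangle$ for $\pi\in\mathfrak S_N$.

A *closure* of a foam $F$ in $D\times[0,1]$ is a closed foam $G_1\circ(F\cup W\times[0,1])\circ G_0$, where $W$ is a web outside $D$. Over $R_N$, let $\operatorname{Hom}(\Gamma,\Gamma')$ be the span of the foams from $\Gamma$ to $\Gamma'$, modulo the combinations all of whose closures evaluate to zero. This is the state space of the closed web formed by $\Gamma$ and $\Gamma'$ on the boundary of $D\times[0,1]$.

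**Proposition 2.1** ([RW, Theorem 3.30 and its proof]; see [QRSW1, §2.5]). *The $R_N$-module $\operatorname{Hom}(\Gamma,\Gamma')$ is free, and its rank is given by the MOY relations. There are finitely many foams $F_k$ and closing operations $G_k$ such that $v=\sum_k\langle G_k(v)\rangle F_k$ for every $v\in\operatorname{Hom}(\Gamma,\Gamma')$.*

The last assertion holds for the empty web. It passes to finite direct sums and summands realized by foams, and the categorified MOY relations reduce every closed web to the empty one in this way.

The category $\mathsf{Foam}_{S,f}$ is obtained by applying $S\otimes_{R_N}-$ to all morphism spaces. By Proposition 2.1, **over any base a morphism is zero if and only if all its closures evaluate to zero**. We have $\operatorname{End}(\emptyset)=S$, and the state space of a closed web $\Gamma$ is $\operatorname{Hom}(\emptyset,\Gamma)$.

### 2.3. Flag foams

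**Definition 2.2.** A closed undecorated foam is a *flag foam* of type $\mathbf a$ if both of the following hold.

1. The colors of $k$ chosen facets identify its colorings with the flags of type $\mathbf a$.
2. $\chi(F_{ij}(c))$ is $2$ when $i$ and $j$ lie in different blocks, and $0$ otherwise.

In a flag foam every color is a union of blocks. Hence any decoration multiplies out to an element $g\in A_{\mathbf a}$. By (1) and its equivariance,
$$\langle gF\rangle=\pm\operatorname{tr}(g),\tag{2}$$
with a sign independent of $g$.

**Lemma 2.3.** *Let $e$ be an elementary foam of type $\mathbf a$, or the identity of a binary tree that merges or splits edges of thicknesses $a_1,\dots,a_k$ (a single edge if $k=1$). Then $g\mapsto ge$ is an isomorphism from $A_{\mathbf a}$ onto the morphism space containing $e$.*

*Proof.* It suffices to work over $R_N$. The map is well defined by (1), since a coloring of a closure restricts to a flag. The double of $e$ is a flag foam, so (2) and (F2) show that the map is split injective. The boundary of $e$ is reduced by the associativity, digon and circle relations. These give the morphism space the same rank as $A_{\mathbf a}$. ∎

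### 2.4. Three counts

Let $(F,c)$ be a colored closed foam in good position. For $i\ne j$, let $V_{ij},\Lambda_{ij},Z_{ij},Y_{ij}$ count the digon-cups, digon-caps, zips and unzips in which $i$ and $j$ lie on different thin facets. Below, $\sum'$ is a sum over all cups, caps and saddles, and $[\,\cdot\,]$ is the indicator of a condition. Counting the critical points of the height function on $F_{ij}(c)$, as in [QRSW1, §2.4], gives
$$\chi(F_{ij}(c))={\sum_e}'\kappa(e)\Big(\#(I_e\cap\{i,j\})-2[i,j\in I_e]\Big)+V_{ij}+\Lambda_{ij}-Z_{ij}-Y_{ij}.\tag{3}$$

**Lemma 2.4.** *For distinct pigments $i,j,k$, the following identities hold.*

(a) $\displaystyle{\sum_e}'\rho(e)\,[i\in I_e]=0$.

(b) $\displaystyle\frac{\chi(F_{ij}(c))}2={\sum_e}'\Big(\frac{\kappa(e)+\rho(e)}2\,\#(I_e\cap\{i,j\})-\kappa(e)[i,j\in I_e]\Big)+V_{ij}-Y_{ij}$.

(c) $\displaystyle\sum_e\operatorname{sg}(e)\,[i\in I_e,\ j\in J_e,\ k\in K_e]=0$, *where the sum is over the associativity foams.*

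*Proof.* In a horizontal slice $\Gamma$ of $F$, the edges containing $i$ form a system $\Gamma_i$ of disjoint oriented circles. Its rotation number changes only at cups, caps and saddles containing $i$, and then by $\rho(e)$. The first and last slices are empty, which proves (a).

The merge vertices separating $i$ from $j$ are created and removed equally often, so $V_{ij}+Z_{ij}=\Lambda_{ij}+Y_{ij}$. Substitute this in (3), add (a) for $i$ and for $j$, and divide by $2$. This proves (b).

For (c), let $z$ be minus the winding number of $\Gamma_i$. It is a function on the regions of $\Gamma$, and it increases by one when an edge containing $i$ is crossed from left to right. Put
$$\Theta(\Gamma)=\sum_v\pm\, z(\text{region to the left of }v).$$
The sum is over the vertices with $j$ on the left thin edge and $k$ on the right thin edge. The sign is $+$ for merges and $-$ for splits.

Isotopies, cups, caps and saddles do not change $\Theta$. Neither do digon-cups, digon-caps, zips and unzips, since their two vertices contribute opposite amounts. Now take a merge tree with colors $I,J,K$, and let $z$ be the value on its left. The tree $((IJ)K)$ contributes
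$$z\,[j\in I,\ k\in J]+z\,[j\in I\cup J,\ k\in K],$$
and the tree $(I(JK))$ contributes
$$(z+[i\in I])\,[j\in J,\ k\in K]+z\,[j\in I,\ k\in J\cup K].$$
The difference is $[i\in I,\ j\in J,\ k\in K]$. For split trees the signs are reversed. So the sum in (c) is the total variation of $\Theta$, which is zero. ∎

## 3. Algebraic preliminaries

### 3.1. A complex of flag algebras

For $k\ge1$ put $C^k=\prod A_{\mathbf a}$, the product being over the sequences $\mathbf a$ of length $k$. We view a cochain as a function on flags, and set
$$(\delta g)(I_1,\dots,I_{k+1})=g(I_2,\dots,I_{k+1})+\sum_{r=1}^k(-1)^rg(\dots,I_r\cup I_{r+1},\dots)+(-1)^{k+1}g(I_1,\dots,I_k).\tag{4}$$
The same formula, written multiplicatively, defines a complex $C_\times^k=\prod A_{\mathbf a}^\times$. The cocycles and cohomology of these complexes are denoted by $Z^k,H^k$ and $Z^k_\times,H^k_\times$.

Let $C_m^\bullet$ consist of the components with $|\mathbf a|=m$. Its differential $\delta_m$ is the middle sum in (4). If $g$ vanishes in all sizes less than $m$, then so does $\delta g$, and $(\delta g)_m=\delta_m(g_m)$. Define $C^\bullet_{m,\times}$ in the same way. We write $A[\Sigma]$ for $A_{\mathbf a}$, where $\Sigma$ is as in (F3).

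**Lemma 3.1.** *As a complex of $A_m$-modules, $C_m^\bullet$ is the direct sum of a contractible complex and a free module of rank one in degree $m$.*

*Proof.* By (F3), the complex is a direct sum indexed by the permutations $w\in\mathfrak S_m$. The summand of $w$ has one generator for each $\Sigma$ containing the descent set of $w$, and its differential is the simplicial coboundary up to sign. It is contractible unless the descent set is all of $\{1,\dots,m-1\}$. This happens only for the longest permutation. ∎

**Lemma 3.2.** *If $m\ge4$ and $\operatorname{Pic}(A_m)=0$, then $H^3(C^\bullet_{m,\times})$ is trivial.*

*Proof.* A cocycle is a family $g_{st}\in A[s,t]^\times$, for $0<s<t<m$, with $g_{su}=g_{st}g_{tu}$. We must find units $y_s\in A[s]$ with $y_s=g_{st}y_t$.

Suppose first that $S$ is an algebraically closed field, and write $f=\prod_\lambda(x-\lambda)^{n_\lambda}$. The algebra $A_{\mathbf a}$ classifies factorizations of $f$ into monic factors of the prescribed degrees. Split each factor according to its roots. This writes $A_{\mathbf a}$ as a product of tensor products of flag algebras of the polynomials $(x-\lambda)^{n_\lambda}$. The product is indexed by the ways of distributing the multiplicities $n_\lambda$ among the factors. Each of these tensor products is non-negatively graded, with the $X_i-\lambda$ homogeneous and with degree zero part $S$. The inclusions between flag algebras respect these gradings.

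The degree zero part of $C_m^\bullet$ is therefore $M^\bullet\otimes S$, where $M^\bullet$ is a complex of finitely generated free abelian groups depending only on the multiplicities. Lemma 3.1, applied in every characteristic, shows that $H^3(M^\bullet)=0$ and that $H^4(M^\bullet)$ is torsion free. Hence $H^3(M^\bullet\otimes S^\times)=0$. After dividing by a coboundary, we may assume that the degree zero part of $g$ is $1$. The lowest term of $g-1$ is then an additive cocycle. By Lemma 3.1 it is $\delta_my$, with $y$ homogeneous of the same degree. Divide $g$ by the coboundary of $1+y$ and repeat. The process ends because the algebras are finite dimensional.

For general $S$, consider the complex of finite free $A_m$-modules
$$\prod_sA[s]\longrightarrow\prod_{s<t}A[s,t]\longrightarrow\prod_{s<t<u}A[s,t,u],$$
with maps $y\mapsto(y_s-g_{st}y_t)$ and $v\mapsto(v_{st}+g_{st}v_{tu}-v_{su})$. Over a geometric point of $S$, the first part of the proof lets us rescale it by units to the complex with $g=1$. So by Lemma 3.1, at every geometric point of $A_m$ it is exact in the middle, and the kernel of its first map is a line spanned by a vector of units.

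Exactness in the middle on all fibers implies that the kernel of the first map is projective and commutes with base change. This kernel is thus an invertible $A_m$-module, and it is free by hypothesis. The components of a generator are invertible at every geometric point, so they are units. ∎

### 3.2. The third cohomology

If $N\le2$ then $C^3=0$. Suppose $N\ge3$. For $\phi\in A_{1,1,1}$, assumed invertible in the second formula, put
$$\omega_\phi(I,J,K)=\sum_{(i,j,k)\in I\times J\times K}\phi(i,j,k),\qquad\omega^\times_\phi(I,J,K)=\prod_{(i,j,k)\in I\times J\times K}\phi(i,j,k).$$
Lifting $\phi$ to a polynomial in three variables shows that these are cochains. They are cocycles, because they are additive, respectively multiplicative, in each argument.

**Proposition 3.3.**

1. *The map $\phi\mapsto\omega_\phi$ induces isomorphisms $\Lambda^3_SA\cong A_{1,1,1}/(A_{2,1}+A_{1,2})\cong H^3$.*
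2. *Suppose that $\operatorname{Pic}(A_m)=0$ for $4\le m\le N$, as is the case when $S$ is local. Then $\phi\mapsto\omega_\phi^\times$ induces an isomorphism $A_{1,1,1}^\times/(A_{2,1}^\times A_{1,2}^\times)\cong H^3_\times$.*

*Proof.* We treat both cases in additive notation. Send a cocycle $\omega$ to the class of its component $\omega_{1,1,1}$. This map kills coboundaries. Indeed, writing $12$ for $\{1,2\}$,
$$(\delta\beta)(1,2,3)=\big(\beta(1,3)+\beta(2,3)-\beta(12,3)\big)-\big(\beta(1,2)+\beta(1,3)-\beta(1,23)\big),$$
and the two brackets lie in $A_{2,1}$ and $A_{1,2}$. The map is onto, since it sends $\omega_\phi$ to the class of $\phi$.

If the class of $\omega_{1,1,1}$ is zero, subtracting the coboundary of a cochain supported in size $3$ makes $\omega$ vanish in size $3$. If $\omega$ vanishes in all sizes less than $m$, with $m\ge4$, then $\omega_m$ is a $\delta_m$-cocycle. Lemma 3.1, or Lemma 3.2, lets us remove it. By induction $\omega$ is a coboundary.

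Finally, consider the surjection $A^{\otimes3}\to A_{1,1,1}$ sending $g_1\otimes g_2\otimes g_3$ to $g_1(X_1)g_2(X_2)g_3(X_3)$. It sends $g\otimes g\otimes g'$ into $A_{2,1}$ and $g'\otimes g\otimes g$ into $A_{1,2}$. So $\Lambda^3_SA$ maps onto $A_{1,1,1}/(A_{2,1}+A_{1,2})$. By Lemma 3.1 the target is free of rank one over $A_3$. Both modules are therefore free of rank $\binom N3$ over $S$, and the map is bijective. ∎

### 3.3. Changes of coordinate

Let $\sigma\colon S[x]/(f)\to S[x]/(f')$ be an isomorphism of $S$-algebras, with $\sigma(x)=\xi(x)$. A prime marks the objects attached to $f'$. The polynomial $f$ is the characteristic polynomial of multiplication by $\xi$, so $f(t)=\prod_i(t-\xi(X_i))$ in $B'[t]$. Hence $X_i\mapsto\xi(X_i)$ extends $\sigma$ to an $\mathfrak S_N$-equivariant isomorphism $B\to B'$ that carries $A_{\mathbf a}$ onto $A'_{\mathbf a}$.

For $i\ne j$, let $q_{ij}\in B'$ be the value at $(X_i,X_j)$ of the polynomial $(\xi(x)-\xi(y))/(x-y)$. It depends only on $\xi$ modulo $f'$, because both $f'$ and its divided difference vanish at $(X_i,X_j)$. Comparing Vandermonde determinants over the universal ring shows that $\prod_{i<j}q_{ij}$ is the determinant of $\sigma$ in the monomial bases. So each $q_{ij}$ is a unit. Conversely, any $\xi$ for which this product is a unit defines such an isomorphism. We put
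$$q(I,J)=\prod_{i\in I,\ j\in J}q_{ij},\qquad q(I)=\prod_{i<j\text{ in }I}q_{ij}.$$

## 4. Action on foams

### 4.1. Four families of symmetries

**Definition 4.1.** An *isomorphism* $\Phi\colon\mathsf{Foam}_{S,f}\to\mathsf{Foam}_{S',f'}$ is a family of additive bijections between the spaces $\operatorname{Hom}(\Gamma,\Gamma')$ over the two bases, such that:

- (S1) $\Phi$ preserves composition;
- (S2) $\Phi$ fixes traces of isotopies;
- (S3) $\Phi$ commutes with every operation $F\mapsto\iota(F)\cup(W\times[0,1])$, where $\iota$ is an orientation preserving embedding of one disc in another and $W$ is a web in the complement of its image.

A *derivation* of $\mathsf{Foam}_{S,f}$ is a family of $\Bbbk$-linear endomorphisms of the morphism spaces that satisfies the Leibniz rule for composition, kills traces of isotopies, and satisfies (S3).

An isomorphism restricts to a ring isomorphism on $\operatorname{End}(\emptyset)=S$, and (S3) makes it semilinear over this restriction. In particular $\langle\Phi(F)\rangle=\Phi\langle F\rangle$ for closed foams. Likewise, a derivation acts on every state space and is compatible with evaluation.

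Fix $\sigma$ as in Section 3.3. A *system of weights* is a choice of a unit $w_e\in A'_{\mathbf a}$ for each kind of elementary foam $e$, where $\mathbf a$ is its type. It defines an $S$-linear operation $\Phi$ on foams in good position: apply $\sigma$ to the decorations, and replace each elementary piece $e$ by $w_ee$. The system is *admissible* if $\langle\Phi(F)\rangle_{f'}=\langle F\rangle_f$ for every closed foam in good position.

**Lemma 4.2.** *An admissible system defines an isomorphism. Admissibility is preserved by base change, and can be checked after localizing $S$ at each prime. If $B'$ is a domain in which the $X_i$ are distinct, it is implied by the identities*
$$\prod_ew_e(c)=\prod_{i<j}q_{ij}^{-\chi(F_{ij}(c))/2}\tag{5}$$
*for all colored closed foams $(F,c)$ in good position.*

*Proof.* The operation $\Phi$ has an inverse $\Psi$ of the same form. Let $F$ be a combination of foams in good position representing zero, and extend it by a web $W$. Then
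$$\langle G_1\circ\Phi(F)\circ G_0\rangle_{f'}=\langle\Psi(G_1)\circ F\circ\Psi(G_0)\rangle_f=0$$
for all $G_0$ and $G_1$. So $\Phi(F)$ represents zero, by Proposition 2.1. The same argument applies to $\Psi$. Thus both operations descend to morphism spaces, and in particular do not depend on the chosen decomposition of a foam. Conditions (S1)–(S3) hold by construction.

By linearity, admissibility need only be tested on foams with integral decorations. It is then a list of equalities in $S$, which gives the second claim. The last claim follows by comparing the two sums (1) term by term, since $\xi(X_i)-\xi(X_j)=q_{ij}(X_i-X_j)$. ∎

**Proposition 4.3.** *Each of the following defines an isomorphism. Weights that are not mentioned equal $1$, and $\sigma$ is the identity in (2)–(4).*

1. ***Changes of coordinate*** $\Phi_\sigma$. *A cup, cap or saddle $e$ has weight*
$$q(I,\mathbb P\setminus I)^{-(\kappa(e)+\rho(e))/2}\,q(I)^{-\rho(e)}.$$
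*A digon-cup has weight $q(I,J)^{-1}$, and an unzip has weight $q(I,J)$. Moreover $\Phi_{\sigma'\sigma}=\Phi_{\sigma'}\Phi_\sigma$.*
2. ***Rotations*** $\mathrm R_u$, *for $u\in A^\times$. A cup, cap or saddle $e$ has weight $\prod_{i\in I}u(X_i)^{\rho(e)}$.*
3. ***Twists*** $\mathrm T_{\beta,\gamma}$, *for $\beta,\gamma\in C^2_\times$. Let $T_\Gamma$ be the identity of $\Gamma$ decorated by $\beta$ at each merge and by $\gamma$ at each split. A foam $F\colon\Gamma\to\Gamma'$ is sent to $T_{\Gamma'}FT_\Gamma^{-1}$.*
4. ***Cocycle symmetries*** $\Omega_\omega$, *for $\omega\in Z^3_\times$. An associativity foam $e$ has weight $\omega(I,J,K)^{\operatorname{sg}(e)}$.*

*Proof.* For (1), the data are obtained by base change from the case where $f'$ is universal and
$$S=R_N[\xi_0,\dots,\xi_{N-1}]\Big[\textstyle\prod_{i<j}q_{ij}^{-1}\Big],\qquad\xi=\sum_n\xi_nx^n.$$
Then $B'$ is a localization of the polynomial ring $\mathbb Z[X,\xi]$, so it suffices to check (5). This is Lemma 2.4(b), together with the identity
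$$\prod_{i<j}q_{ij}^{\#(I\cap\{i,j\})}=q(I,\mathbb P\setminus I)\,q(I)^2.$$
The composition formula follows from the chain rule $q^{\sigma'\sigma}_{ij}=\sigma'(q^\sigma_{ij})\,q^{\sigma'}_{ij}$.

For (2), let $u$ have indeterminate coefficients over $R_N$ and invert its norm. Then $B$ is again a localized polynomial ring, and (5) is Lemma 2.4(a).

For (3), conditions (S1)–(S3) are clear. Digon-cups and zips have weight $\beta\gamma$, while digon-caps and unzips have weight $(\beta\gamma)^{-1}$. Associativity foams have weight $(\delta\beta)^{\operatorname{sg}(e)}$ on merge trees and $(\delta\gamma)^{-\operatorname{sg}(e)}$ on split trees. In particular,
$$\mathrm T_{\beta,\gamma}=\Omega_{\delta\beta}\,\mathrm T_{1,\beta\gamma},\tag{6}$$
and (4) holds for coboundaries.

For (4) in general, we may assume that $S$ is local. By Proposition 3.3, $\omega$ is then the product of a coboundary and a cocycle $\omega_\phi^\times$. To treat the latter, let $\phi$ have indeterminate coefficients in a basis of $A_{1,1,1}$ over $R_N$, and invert its norm. Then (5) is Lemma 2.4(c). ∎

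An isomorphism of pairs $\sigma\colon(S\subset A)\to(S'\subset A')$ is a change of scalars along $\sigma|_S$, followed by an $S'$-linear isomorphism. So $\Phi_\sigma$ is defined for all such $\sigma$, and the composition formula still holds.

Twists are exactly the inner symmetries. Indeed, consider any family of automorphisms $T_\Gamma$ that is invariant under diffeomorphisms and multiplicative under gluing of discs. On an arc, and on the empty web, it equals its own square, so it is trivial. It is therefore determined by its values on vertices, which are units of the $A_{a,b}$ by Lemma 2.3.

### 4.2. All automorphisms

**Theorem 4.4.** *Every isomorphism $\Phi\colon\mathsf{Foam}_{S,f}\to\mathsf{Foam}_{S',f'}$ has a unique expression*
$$\Phi=\Phi_\sigma\circ\mathrm R_u\circ\Omega_\omega\circ\mathrm T_{1,\gamma},$$
*where $\sigma\colon(S\subset A)\to(S'\subset A')$ is an isomorphism, $u\in A^\times$, $\omega\in Z^3_\times$ and $\gamma\in C^2_\times$. Consequently*
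$$\operatorname{Aut}(\mathsf{Foam}_{S,f})\cong\operatorname{Aut}(S\subset A)\ltimes\big(A^\times\times Z^3_\times\times C^2_\times\big).$$

*Proof.* **Decorations.** By Lemma 2.3, the endomorphism ring of an edge of thickness one is $A$. So $\Phi$ induces an isomorphism of pairs $\sigma$. Replacing $\Phi$ by $\Phi_\sigma^{-1}\Phi$, we may assume that $\Phi$ is an automorphism fixing $A$.

Let $\theta$ be the automorphism that $\Phi$ induces on $A_a$, the endomorphism ring of an edge of thickness $a$. Split this edge along a tree into $a$ edges of thickness one. A decoration $g$ of the thick edge equals a polynomial in the decorations of the thin edges, so it is fixed by $\Phi$. By (S3) it is also sent to $\theta(g)$. The inclusion of $A_a$ in the endomorphism ring $A_{1,\dots,1}$ of the tree is injective, so $\theta(g)=g$. Thus $\Phi$ fixes all decorations.

**Weights.** By Lemma 2.3, $\Phi(e)=w_ee$ for each elementary foam $e$, and $w_e$ is a unit because $\Phi$ is bijective. By (S3), $w_e$ depends only on the kind of $e$. These weights determine $\Phi$. After dividing by suitable $\mathrm R_u$ and $\mathrm T_{1,\gamma}$, we may assume that the counterclockwise cup of thickness one and all digon-cups have weight $1$.

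**Relations.** Let $F$ be a flag foam of type $\mathbf a$ in good position, and let $w_F\in A_{\mathbf a}$ be the product of the weights of its pieces. Since $\Phi$ is the identity on $\operatorname{End}(\emptyset)$, equation (2) gives $\operatorname{tr}(gw_F)=\operatorname{tr}(g)$ for all $g$. By (F2), $w_F=1$.

We apply this to the movies below. Each is a flag foam, as one sees from (3). Let $c_\pm$ be the weight of the cup with $\rho=\pm1$.

1. *A cup, then a cap.* The cap removing a circle and the cup creating it have inverse weights.
2. *A cup, a saddle pinching the circle in two, then two caps.* The saddle with $\rho=\pm1$ has weight $c_\pm$.
3. *Two counterclockwise cups side by side, a saddle joining them, then a cap.* This saddle has $\rho=-1$, so $c_+c_-=1$. Hence every cup, cap and saddle $e$ has weight $c_+^{\rho(e)}$.
4. *A cup, a digon-cup, a digon-cap, then a cap.* Digon-caps have weight $1$.
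5. *A cup, two digon-cups of the same type on the circle, the unzip of an edge joining the two digons, a digon-cap, then a cap.* Unzips have weight $1$. The same movie read backwards shows that zips have weight $1$.
6. *A counterclockwise cup, a digon-cup, an unzip, then two caps.* This gives $c_+(I\cup J)=c_+(I)c_+(J)$. Since $c_+=1$ in thickness one, $c_+=1$ in every thickness.

Only the associativity foams remain. Call a web *symmetric* if it consists of one edge that splits along a binary tree and merges back along the mirror tree. Such a web is created by a cup and digon-cups, and removed by digon-caps and a cap. Any sequence of associativity foams between two symmetric webs closes up in this way to a flag foam, and so has total weight $1$.

7. *An associativity foam, then its reverse.* The two have inverse weights.
8. *The move $((ab)c)\to(a(bc))$, applied to both trees.* The two moves have inverse weights. With the previous item, this shows that every associativity foam has weight $\omega^{\operatorname{sg}(e)}$, for a single cochain $\omega\in C^3_\times$.
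9. *The pentagon of merge trees with four leaves.* This gives
$$\omega(I_1,I_2,I_3)\,\omega(I_1,I_2\cup I_3,I_4)\,\omega(I_2,I_3,I_4)=\omega(I_1\cup I_2,I_3,I_4)\,\omega(I_1,I_2,I_3\cup I_4).$$

So $\omega$ is a cocycle and $\Phi=\Omega_\omega$. Automorphisms that fix decorations commute with each other, since their weights multiply. This proves existence.

**Uniqueness.** The isomorphism $\sigma$ is read off from the edge of thickness one. The data $u$, $\gamma$ and $\omega$ are then read off from the weights of the counterclockwise cup of thickness one, the digon-cups, and the associativity foams of merge trees. Finally, conjugation by $\Phi_\sigma$ applies $\sigma$ to all weights, which gives the semidirect product. ∎

By (6), the twists form the subgroup $\{1\}\times\delta C^2_\times\times C^2_\times$. This proves Theorem B.

### 4.3. All derivations

Let $d\in\operatorname{Der}_\Bbbk(S\subset A)$, with $d(x)=\xi(x)$. It extends to $B$ by $X_i\mapsto\xi(X_i)$. Let $\eta_{ij}$ be the value at $(X_i,X_j)$ of the polynomial $-(\xi(x)-\xi(y))/(x-y)$, and put
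$$\eta(I,J)=\sum_{i\in I,\ j\in J}\eta_{ij},\qquad\eta(I)=\sum_{i<j\text{ in }I}\eta_{ij}.$$
Let $\mathbf D_d$ act by $d$ on scalars and decorations. On elementary foams, set
$$\mathbf D_d(e)=\begin{cases}\Big(\tfrac{\kappa(e)+\rho(e)}2\,\eta(I,\mathbb P\setminus I)+\rho(e)\,\eta(I)\Big)e&\text{for a cup, cap or saddle,}\\ \eta(I,J)\,e&\text{for a digon-cup,}\\ -\eta(I,J)\,e&\text{for an unzip,}\\ 0&\text{otherwise,}\end{cases}\tag{7}$$
and extend by the Leibniz rule. The coefficient $(\kappa+\rho)/2$ is always $0$ or $\pm1$.

For $u\in A$, $\omega\in Z^3$ and $\beta,\gamma\in C^2$, let $\mathbf R_u$, $\boldsymbol\Omega_\omega$ and $\mathbf T_{\beta,\gamma}$ be the additive versions of Proposition 4.3(2)–(4). They kill scalars and decorations. For instance, $\mathbf R_u(e)=\rho(e)\sum_{i\in I}u(X_i)\,e$ on cups, caps and saddles, and $\boldsymbol\Omega_\omega(e)=\operatorname{sg}(e)\,\omega(I,J,K)\,e$ on associativity foams.

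**Theorem 4.5.** *These operators are derivations, and every derivation of $\mathsf{Foam}_{S,f}$ has a unique expression*
$$\mathbf D_d+\mathbf R_u+\boldsymbol\Omega_\omega+\mathbf T_{0,\gamma}.$$
*This gives an isomorphism of Lie algebras*
$$\operatorname{Der}_\Bbbk(\mathsf{Foam}_{S,f})\cong\operatorname{Der}_\Bbbk(S\subset A)\ltimes\big(A\oplus Z^3\oplus C^2\big),$$
*in which the second factor is abelian and the first acts on it in the natural way.*

*Proof.* Let $\varepsilon^2=0$. The map $\mathbf D\mapsto\mathrm{id}+\varepsilon\mathbf D$ identifies derivations with the $\Bbbk[\varepsilon]$-linear automorphisms of $\mathsf{Foam}_{S[\varepsilon],f}$ that reduce to the identity modulo $\varepsilon$. The four families commute with this reduction. By the uniqueness in Theorem 4.4, these automorphisms are exactly those with data
$$(\mathrm{id}+\varepsilon d,\ 1+\varepsilon u,\ 1+\varepsilon\omega,\ 1+\varepsilon\gamma).$$
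Here $q_{ij}=1-\varepsilon\eta_{ij}$, so the weights of Proposition 4.3(1) become (7). The brackets are obtained from the group law in Theorem 4.4 by taking commutators over $S[\varepsilon_1,\varepsilon_2]/(\varepsilon_1^2,\varepsilon_2^2)$. ∎

The additive twists form the ideal $0\oplus\delta C^2\oplus C^2$. Theorem A now follows from Proposition 3.3(1).

Over the equivariant base, put $\mathbf L_n=\mathbf D_{L_n}$. It is given by (7) with $\eta_{ij}=h_n(X_i,X_j)$.

**Corollary 4.6.** *Over the equivariant base, for any ring $\Bbbk$, the operators $\mathbf L_n$ define an action of $\mathfrak W_{-1}^\infty$ on foams and on all state spaces. Modulo twists, the derivations form a free $\Bbbk_N$-module of rank $2N+\binom N3$. A basis is given by:*

- *$\mathbf L_n$, for $-1\le n\le N-2$;*
- *$\mathbf R_{x^n}$, for $0\le n\le N-1$;*
- *$\boldsymbol\Omega_\omega$ with $\omega(I,J,K)=p_k(I)p_l(J)p_m(K)$, for $N>k>l>m\ge0$.*

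*Proof.* Here $A=\Bbbk[X_1,\dots,X_N]^{\mathfrak S_1\times\mathfrak S_{N-1}}$. Every $\xi\in A$ is the value $d(x)$ of the invariant vector field $d=\sum_i\xi(X_i)\,\partial/\partial X_i$. If $d(x)=0$, applying $d$ to the relation $f(x)=0$ shows that $d$ kills the coefficients of $f$, so $d=0$. Thus $d\mapsto d(x)$ identifies $\operatorname{Der}_\Bbbk(\Bbbk_N\subset A)$ with $A$. The latter has basis $1,x,\dots,x^{N-1}$, and $L_n(x)=-x^{n+1}$. ∎

In particular there is no nonzero derivation of degree less than $-2$. So the action does not extend, compatibly with the grading, to the whole Witt algebra.

**Example 4.7.** Over the non-equivariant base $(\Bbbk,x^N)$, the derivations of $A$ are the $\xi\,\partial_x$ with $Nx^{N-1}\xi=0$. Hence every $L_n$ with $n\ge0$ lifts to foams. For $c\in\Bbbk$, some derivation of foams sends a dot to $c$ if and only if $Nc=0$.

### 4.4. All Witt actions

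In this section $\Bbbk$ is a field of characteristic zero and the base is equivariant. A *graded Witt action* is a morphism of Lie algebras $L_n\mapsto\mathbf L'_n$ into the derivations of foams, such that $\mathbf L_n'$ has degree $2n$ and acts on decorations as $L_n$. Following [KR, QRSW1], call a family of polynomials $(\tau_n)_{n\ge-1}$ *flat* if
$$L_n\tau_m-L_m\tau_n=(n-m)\tau_{n+m}.$$

**Proposition 4.8.** *Every derivation of degree $4$ that acts on decorations as $L_2$ belongs to exactly one graded Witt action. Up to adding a flat family of twists, every graded Witt action is $\mathbf L_n+\mathbf R_{u_n}$ for a unique family $(u_n)$ in the span of*
$$(n+1)X_1^n,\qquad(n+1)p_n(\mathbb P),\qquad\sum_{j\ge2}h_n(X_1,X_j),\qquad\sum_{i<j}h_n(X_i,X_j).$$
*This span has dimension $4$ for $N\ge3$, dimension $3$ for $N=2$, and dimension $1$ for $N=1$.*

*Proof.* By Theorem 4.5, graded Witt actions correspond to flat families $(u_n,\omega_n,\gamma_n)$ in $A\oplus Z^3\oplus C^2$ whose $n$th term has degree $2n$.

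Let $(\tau_n)$ be a flat family in $\Bbbk[X_1,\dots,X_N]$ with these degrees, so that $\tau_{-1}=0$. Flatness gives
$$L_{-1}\tau_m=-(m+1)\tau_{m-1},\qquad L_1\tau_m-L_m\tau_1=(1-m)\tau_{m+1}.$$
Hence $\tau_2$ determines the family. The families $(n+1)X_i^n$ and $h_n(X_i,X_j)$, for $i<j$, are flat, and their terms with $n=2$ form a basis of the quadratic forms. So $\tau\mapsto\tau_2$ is a bijection onto the quadratic forms.

This bijection commutes with $\mathfrak S_N$, and therefore with $\delta$. The first assertion follows. Since $H^3\cong\Lambda^3_{\Bbbk_N}A$ vanishes in degrees less than $6$, we have $\omega_2=\delta\beta_2$ for some $\beta_2$ of degree $4$. Then $\omega_n=\delta\beta_n$ for the flat family extending $\beta_2$. Thus $\omega_n$ and $\gamma_n$ together contribute a flat family of twists. The possible $(u_n)$ are the $\mathfrak S_{N-1}$-invariant flat families, which are spanned by the four listed. ∎

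### 4.5. Related work

Suppose that $2$ is invertible. Comparing weights shows that the operator of [QRSW1, Theorem 4.11] with parameters $s,\lambda_n,\mu_n$ is $\mathbf L_n+\mathbf R_{u_n}+\mathbf T_{0,\gamma_n}$, where
$$u_n=-\tfrac12\sum_{j\ge2}h_n(X_1,X_j),\qquad\gamma_n(I,J)=\lambda_np_n(I)p_0(J)+\mu_np_0(I)p_n(J)+(s-1)\eta(I,J).$$
So these parameters only change a twist. The whole family, which is also the one used in [GR1, GR2], gives a single point of the space in Proposition 4.8. The denominator $2$ comes from giving the same weight to cups of both orientations. By (7), this forces $2u_n=-\sum_{j\ge2}h_n(X_1,X_j)$.

Wang's operator [Wang] corresponds to $\mathbf L_{-1}$. Example 4.7 shows that it can exist on non-equivariant foams only when $N=0$ in $\Bbbk$.

Parts (a) and (b) of Lemma 2.4 adapt the counts of [QRSW1, §2.4] to foams with saddles. Rescaling the factors $X_i-X_j$ of the evaluation by units $q_{ij}$ is an idea of Khovanov and Kitchloo [KK], who use it to deform the evaluation. The planar formalism is that of canopolises [BN, ETW]. The complexes $C_m^\bullet$ are the usual alternating sums over parabolic subgroups, as in [Sol]. Weighting singular vertices by a $3$-cocycle follows the pattern of Dijkgraaf–Witten theory [DW].

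Derivations of degree two have been classified for KLR algebras [KQ], for categorified quantum $\mathfrak{sl}_2$ [EQ1] and for Hecke categories [EQ2]. Grlj and Lauda [GL] construct a Witt action on categorified quantum groups. The summand $\Lambda^3_SA$ begins in degree $6$, so a classification in degree two cannot detect it.
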